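\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\DD}{{\mathbb D}^2}
\newcommand{\bP}{{\bf P}}
\newcommand{\ba}{{\bf a}}
\newcommand{\gm}[1]{\langle #1 \rangle}

\title{Ptolemy's theorem and the length of billiard trajectories in
  ideal hyperbolic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Shifting the labels of the sides of an ideal hyperbolic polygon turns
  one closed billiard trajectory into a family of cyclically related
  ones. Parker, Peyerimhoff and Siburg used Teichm\"uller theory to show
  that the average length of such a family is smallest for the regular
  polygon, and for no other. We give a short elementary proof of their
  theorem, including uniqueness. It rests on Ptolemy's theorem and the
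  inequality between arithmetic and geometric means.
\end{abstract}

\tableofcontents

\section{Introduction}

A billiard ball in a hyperbolic polygon follows a geodesic until it
meets a side, and then leaves in the mirror image of its direction of
arrival. Such motions have been studied since the work of Artin
\cite{Art} on the modular surface. Our tables are {\em ideal} polygons,
whose vertices lie on the boundary circle of the Poincar\'e disc $\DD$.

Number the $k$ sides of an ideal polygon $\bP$ anti-clockwise, modulo
$k$. Listing the sides visited by a closed trajectory during one period
gives its {\em billiard sequence} $\ba=(a_0,\dots,a_{n-1})$. The lists
which occur are those in which cyclically consecutive entries differ and
the set of entries is not a pair of neighbouring labels
\cite[Thm 2.1]{CPS}. In particular, they do not depend on the shape of
$\bP$. Each belongs to exactly one trajectory (see also
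\cite[Sections 1 and 5]{PPS}), whose hyperbolic length we call
$L(\bP,\ba)$. We need these facts only so that the quantities in the
theorem below are defined.

The trajectories with sequences $\ba+r=(a_0+r,\dots,a_{n-1}+r)$ are
called {\em cyclically related}, and their {\em average length} is
$$ L_{av}(\bP,\ba)=\frac1k\sum_{r=0}^{k-1}L(\bP,\ba+r). $$
Let $\bP_0$ be the polygon whose vertices are the $k$-th roots of unity.
An ideal $k$-gon is {\em regular} if it is isometric to $\bP_0$. The
following result was conjectured, and verified in special cases, by
Castle, Peyerimhoff and Siburg \cite{CPS}. It was proved by Parker,
Peyerimhoff and Siburg \cite{PPS}.

\begin{thm}\label{thm:main}
  Let $k\ge3$ and let $\ba$ be a billiard sequence. Every anti-clockwise
  labelled ideal $k$-gon $\bP$ satisfies
  $$ L_{av}(\bP,\ba)\ge L_{av}(\bP_0,\ba), $$
  and equality holds if and only if $\bP$ is regular.
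\end{thm}

The only earlier proof that we know is the one in \cite{PPS}. It doubles
the polygon to a punctured sphere and shows that the lifted trajectories
fill this surface. Kerckhoff's properness lemma \cite{Ker} and Wolpert's
theorem on Weil--Petersson convexity \cite{Wol} then give a unique
minimum in Teichm\"uller space, which is located by symmetry. Parker and
Somvanshi \cite{PS} have adapted that method to right-angled polygons and
Lambert quadrilaterals.

Here is the plan of our proof, which takes place entirely in the disc.
Ptolemy's theorem gives identities with positive terms among the
Euclidean distances between the vertices. It also gives a linear
recursion, with these distances as coefficients, for two positive numbers
attached to each bounce of a trajectory. We take geometric means over the
$k$ labellings of the polygon. Both kinds of identity then become
inequalities, while for $\bP_0$ they remain identities. In each case we
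divide by the values for $\bP_0$ and look at the smallest quotient. The
first comparison shows that the averaged coefficients are smallest for
$\bP_0$, and the second deduces the same for the average length.

Several ingredients have appeared in other settings. The first comparison
is, in the language of Pl\"ucker coordinates, due to Ogranovich
\cite[Section 2]{Ogr}, who obtained it by the same averaging. We include
a short proof, together with the identification of the equality case. Our
two numbers are, up to normalisation, lambda lengths in the sense of
Penner \cite{Pen}. The second comparison combines the Collatz--Wielandt
argument for non-negative matrices with the idea behind Kingman's theorem
\cite{Kin} on log-convexity of the spectral radius. Related convexity
properties of length functions are proved in \cite{BBFS} for shear
coordinates and, by means of positive matrices, in \cite{Gup}. Shear
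coordinates depend on a triangulation, and for $k\ge4$ no triangulation
of $\bP_0$ is invariant under all its rotations. We avoid this obstacle
by working with all diagonals at once. None of the results mentioned in
this paragraph is assumed below.

Section \ref{sec:chords} contains the first comparison, Section
\ref{sec:weights} the recursion, and Section \ref{sec:proof} the second
comparison. Appendix \ref{app:star}, which is not needed for the proof,
works out an example.

\section{Cyclic means of chords are minimal for the regular polygon}
\label{sec:chords}

This section concerns only the vertices $x_i$, $i\in{\mathbb Z}/k{\mathbb Z}$,
of $\bP$. They are in anti-clockwise order on the unit circle, and side
$i$ joins $x_i$ to $x_{i+1}$. We write $\lambda_{i,j}=|x_i-x_j|$ for the
{\em Euclidean} length of a chord. Recall Ptolemy's theorem: points
$A,B,C,D$ in cyclic order on a circle satisfy
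$$ |A-C|\,|B-D|=|A-B|\,|C-D|+|A-D|\,|B-C|. $$
This remains true, trivially, if $A=B$ or $A=D$.

\begin{dfn}
  Let $\bP^{(r)}$ be the polygon $\bP$ relabelled so that its $i$-th
  vertex is $x_{i+r}$. If $f$ is a non-negative function of a labelled
  polygon, its {\em cyclic mean} at $\bP$ is
  $$ \gm{f}=\Bigl(\,\prod_{r=0}^{k-1}f(\bP^{(r)})\Bigr)^{1/k}. $$
\end{dfn}

Clearly $\gm{fg}=\gm f\gm g$, and $\gm{\lambda_{i,j}}$ depends only on
$j-i$ modulo $k$. We may therefore put
$$ u_m=\frac{\gm{\lambda_{i,i+m}}}{\gm{\lambda_{0,1}}},
   \qquad s_m=\frac{|\sin(m\pi/k)|}{\sin(\pi/k)}
   \qquad (m\in{\mathbb Z}/k{\mathbb Z}). $$
In $\bP_0$ we have $\lambda_{i,i+m}/\lambda_{0,1}=s_m$. For every
polygon, $u_0=s_0=0$ and $u_{\pm1}=s_{\pm1}=1$. The remaining indices are
covered by the main result of this section.

\begin{prop}[cf.\ {\cite[Section 2]{Ogr}}]\label{prop:chords}
  If $\bP$ is not regular, then $u_m>s_m$ for $2\le m\le k-2$.
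\end{prop}

We will use a classical property of geometric means.

\begin{lm}\label{lm:mean}
  Let $f,g\ge0$ and $f+g>0$. Then $\gm{f+g}\ge\gm f+\gm g$. If $f,g>0$
  and equality holds, then $f/g$ has the same value at all $\bP^{(r)}$.
\end{lm}

\begin{proof}
  The arithmetic means of $f/(f+g)$ and $g/(f+g)$ over the $k$ labellings
  add up to $1$. Hence their geometric means add up to at most $1$, which
  is the inequality. Equality requires both quotients to be constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chords}]
  For $2\le m\le k-2$, Ptolemy's theorem for $x_0$, $x_1$, $x_m$,
  $x_{m+1}$ reads
  $$ \lambda_{0,m}\lambda_{1,m+1}
     =\lambda_{0,1}\lambda_{m,m+1}+\lambda_{0,m+1}\lambda_{1,m}. $$
  Taking cyclic means at $\bP$, and evaluating at $\bP_0$, we obtain
  \begin{equation}\label{eq:frieze}
    u_m^2\ge1+u_{m-1}u_{m+1},\qquad s_m^2=1+s_{m-1}s_{m+1}.
  \end{equation}
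  Let $\mu>0$ be the smallest of the quotients $u_m/s_m$ for
  $1\le m\le k-1$. Suppose that the conclusion fails. Then $\mu\le1$, and
  $\mu$ is attained at some $m$ with $2\le m\le k-2$. For the least such
  $m$,
  $$ \mu^2s_m^2=u_m^2\ge1+u_{m-1}u_{m+1}
     \ge\mu^2+\mu^2s_{m-1}s_{m+1}=\mu^2s_m^2. $$
  Both inequalities are therefore equalities. The second gives $\mu=1$
  and $u_{m\pm1}=s_{m\pm1}$, so that $m=2$ by minimality, and $u_3=s_3$.
  By Lemma \ref{lm:mean}, the first then says that
  $$ \frac{\lambda_{r,r+3}\,\lambda_{r+1,r+2}}
          {\lambda_{r,r+1}\,\lambda_{r+2,r+3}} $$
  does not depend on $r$. So this number equals its cyclic mean
  $u_3=s_3$, which is also its value for $\bP_0$.

  This number is the absolute value of a real cross-ratio of
  $x_r,\dots,x_{r+3}$, whose sign is fixed by their cyclic order. It is
  thus invariant under isometries of $\DD$, and it determines $x_{r+3}$
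  from $x_r,x_{r+1},x_{r+2}$. Move $x_0,x_1,x_2$ by an isometry to the
  corresponding vertices of $\bP_0$. By induction, all the other vertices
  also move to those of $\bP_0$. Hence $\bP$ is regular, a contradiction.
\end{proof}

\section{Billiard trajectories satisfy a Ptolemy relation}
\label{sec:weights}

We now connect chords with hyperbolic lengths. Consider the closed
trajectory in $\bP$ with billiard sequence $\ba$. For
$t\in{\mathbb Z}/n{\mathbb Z}$, let $p_t$ be its $t$-th point of
reflection, which lies on side $a_t$, and let $\ell_t=d(p_t,p_{t+1})>0$
be the hyperbolic length of the next arc. Let $\xi_t\in\partial\DD$ be
the endpoint of the geodesic ray from $p_t$ through $p_{t+1}$. This ray
leaves $\bP$ by crossing side $a_{t+1}$, so $\xi_t$ lies in the open arc
of $\partial\DD$ cut off by that side. In particular, it is not a vertex.
Finally, let
$$ h(p,x)=\frac{\sqrt{1-|p|^2}}{|p-x|}\qquad(p\in\DD,\ x\in\partial\DD) $$
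be the square root of the Poisson kernel.

\begin{dfn}
  The two {\em weights} of the trajectory at $p_t$ are the positive
  numbers
  $$ w_t(i)=|\xi_t-x_i|\,h(p_t,\xi_t),\qquad i\in\{a_t,a_t+1\}. $$
\end{dfn}

\begin{prop}\label{prop:rec}
  For $i\in\{a_t,a_t+1\}$ and $j=a_{t+1}$, we have
  \begin{equation}\label{eq:rec}
    e^{\ell_t/2}\,\lambda_{j,j+1}\,w_t(i)
    =\lambda_{i,j+1}\,w_{t+1}(j)+\lambda_{i,j}\,w_{t+1}(j+1).
  \end{equation}
\end{prop}

The proof needs two standard formulas.

\begin{lm}\label{lm:poisson}
  Let $p\in\DD$ and $\xi,x\in\partial\DD$.
  \begin{itemize}
  \item[(a)] If $q$ lies on the geodesic ray from $p$ to $\xi$, then
    $h(q,\xi)=e^{d(p,q)/2}h(p,\xi)$.
  \item[(b)] If $\theta\in[0,\pi]$ is the angle at $p$ between the rays
    to $\xi$ and to $x$, then
    $|\xi-x|\,h(p,\xi)=2\sin(\theta/2)/h(p,x)$.
  \end{itemize}
\end{lm}

\begin{proof}
  (a) The map $z\mapsto\sqrt{-1}\,(\xi+z)/(\xi-z)$ is an isometry onto
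  the upper half plane. It sends $\xi$ to $\infty$ and $z$ to a point of
  height $h(z,\xi)^2$. Moving a distance $d$ up a vertical line multiplies
  the height by $e^d$.

  (b) The isometry $\phi(z)=(z-p)/(1-\bar pz)$ sends $p$ to $0$, and so
  $$ 2\sin(\theta/2)=|\phi(\xi)-\phi(x)|
     =\frac{|\xi-x|\,(1-|p|^2)}{|\xi-p|\,|x-p|}
     =|\xi-x|\,h(p,\xi)\,h(p,x). \qedhere $$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
  At $p_{t+1}$ the incoming velocity points towards $\xi_t$ and the
  outgoing velocity towards $\xi_{t+1}$. They are mirror images in side
  $j$, so they make the same angle with the ray to either endpoint of that
  side. Lemma \ref{lm:poisson}(b) shows that the weights at $p_{t+1}$ may
  be computed with $\xi_t$ in place of $\xi_{t+1}$:
  $$ w_{t+1}(m)=|\xi_t-x_m|\,h(p_{t+1},\xi_t),\qquad m\in\{j,j+1\}. $$
  The points $x_i,x_j,\xi_t,x_{j+1}$ are in cyclic order, where $x_i$ may
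  coincide with $x_j$ or $x_{j+1}$. By Ptolemy's theorem,
  $$ \lambda_{j,j+1}\,|\xi_t-x_i|
     =\lambda_{i,j+1}\,|\xi_t-x_j|+\lambda_{i,j}\,|\xi_t-x_{j+1}|. $$
  Multiply by $h(p_{t+1},\xi_t)$, which equals $e^{\ell_t/2}h(p_t,\xi_t)$
  by Lemma \ref{lm:poisson}(a). The result is \eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

By symmetry, every regular polygon has average length $L(\bP_0,\ba)$. So
let $\bP$ be a polygon which is not regular. Then $k\ge4$, since all
ideal triangles are isometric. We must show that
$L_{av}(\bP,\ba)>L(\bP_0,\ba)$.

With $\ba$ fixed, $\ell_t$ and $w_t(i)$ are functions of the labelled
polygon. Denote their values at $\bP_0$ by $\ell_t^0$ and $w_t^0(i)$, and
put
$$ \bar\ell_t=\frac1k\sum_{r=0}^{k-1}\ell_t(\bP^{(r)}),\qquad
   W_t(i)=\gm{w_t(i)}. $$
Since $L(\bP^{(r)},\ba)=L(\bP,\ba+r)$, we have
$\sum_t\bar\ell_t=L_{av}(\bP,\ba)$, while $\sum_t\ell^0_t=L(\bP_0,\ba)$.
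Take cyclic means in \eqref{eq:rec}, apply Lemma \ref{lm:mean} and divide
by $\gm{\lambda_{0,1}}$. Also evaluate \eqref{eq:rec} at $\bP_0$. For
$i\in\{a_t,a_t+1\}$ and $j=a_{t+1}$, this gives
\begin{align}
  e^{\bar\ell_t/2}\,W_t(i)
    &\ge u_{j+1-i}\,W_{t+1}(j)+u_{j-i}\,W_{t+1}(j+1),\label{eq:avg}\\
  e^{\ell^0_t/2}\,w^0_t(i)
    &= s_{j+1-i}\,w^0_{t+1}(j)+s_{j-i}\,w^0_{t+1}(j+1).\label{eq:reg}
\end{align}
Let $\mu_t>0$ be the smaller of the two quotients $W_t(i)/w_t^0(i)$, and
call $i\in\{a_t,a_t+1\}$ {\em minimal at $t$} if it attains $\mu_t$. For
such an $i$, we use \eqref{eq:avg}, Proposition \ref{prop:chords} and
\eqref{eq:reg} in turn:
\begin{equation}\label{eq:chain}
\begin{split}
  \mu_t\,e^{\bar\ell_t/2}\,w_t^0(i)
    &\ge u_{j+1-i}\,W_{t+1}(j)+u_{j-i}\,W_{t+1}(j+1)\\
    &\ge s_{j+1-i}\,W_{t+1}(j)+s_{j-i}\,W_{t+1}(j+1)\\
    &\ge \mu_{t+1}\,e^{\ell^0_t/2}\,w_t^0(i).
\end{split}
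\end{equation}
Hence
$$ \bar\ell_t-\ell^0_t\ge2\log\mu_{t+1}-2\log\mu_t. $$
The right hand sides cancel when we sum over
$t\in{\mathbb Z}/n{\mathbb Z}$, and we conclude that
$L_{av}(\bP,\ba)\ge L(\bP_0,\ba)$.

Suppose that equality holds. Then all three inequalities in
\eqref{eq:chain} are equalities, for every $t$ and every $i$ minimal at
$t$. By Proposition \ref{prop:chords}, equality in the second forces both
$j-i$ and $j+1-i$ to lie in $\{-1,0,1\}$ modulo $k$. As $k\ge4$, this
means that $i\in\{j,j+1\}$. Now \eqref{eq:reg} and the third equality in
\eqref{eq:chain} reduce to
$$ w^0_{t+1}(i)=e^{\ell^0_t/2}\,w^0_t(i),\qquad
   W_{t+1}(i)=\mu_{t+1}\,w^0_{t+1}(i). $$
So the same index $i$ is minimal at $t+1$, and the step can be repeated.
After $n$ steps we arrive at
$$ w^0_t(i)=w^0_{t+n}(i)=e^{L(\bP_0,\ba)/2}\,w^0_t(i), $$
which is impossible because $w_t^0(i)>0$ and $L(\bP_0,\ba)>0$. The
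inequality is therefore strict. \qed

\appendix

\section{Star-shaped billiard trajectories}
\label{app:star}

We illustrate the recursion with the sequence
$\ba=(0,m,2m,\dots,(k-1)m)$, where $1\le m\le k-1$. In $\bP_0$, the
rotation through $2\pi m/k$ sends $p_t$ to $p_{t+1}$. So
$\ell=\ell^0_t$, $A=w^0_t(a_t)$ and $B=w^0_t(a_t+1)$ do not depend on
$t$, and \eqref{eq:reg} becomes
$$ e^{\ell/2}\begin{pmatrix}A\\B\end{pmatrix}
   =\begin{pmatrix}s_{m+1}&s_m\\ s_m&s_{m-1}\end{pmatrix}
    \begin{pmatrix}A\\B\end{pmatrix}. $$
The matrix has determinant $-1$ and trace $2s_m\cos(\pi/k)$. Its other
eigenvalue is thus $-e^{-\ell/2}$, and
$\sinh(\ell/2)=\cot(\pi/k)\sin(m\pi/k)$. For this sequence, Theorem
\ref{thm:main} is the explicit bound
$$ L_{av}(\bP,\ba)\ge
   2k\operatorname{arsinh}\Bigl(\cot\frac\pi k\,\sin\frac{m\pi}k\Bigr). $$
For $k=3$ and $m=1$ we recover the familiar fact that the triangle joining
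the points where an ideal triangle touches its incircle has sides of
length $2\log\frac{1+\sqrt5}2$.

\end{document}
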